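\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}[1]{\par\smallskip\noindent{\em Proof#1}:\ }
\newcommand{\qed}{\ \hfill $\square$\par\medskip}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nn}{\mathrm{n}}

\title{\bf A quasi-linear algorithm for expanding symmetric functions
in Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:}\quad
We show that a symmetric function of degree $n$ can be converted between the
Macdonald basis $P_\lambda(x;q,t)$ and any of the classical bases in
$O(n^{5/2}p(n))$ arithmetic operations, where $p(n)$ is the number of partitions
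of $n$. The same bound holds for multiplication in the Macdonald basis.
As a consequence, the table of $(q,t)$-Kostka polynomials and the character of
the diagonal harmonics can be computed in time equal to the size of the output,
up to a factor polynomial in $n$.
\par\medskip
{\em Keywords\/}: Macdonald polynomials, fast transforms, Bernstein operators,
Kostka polynomials
\newline
{\em 2020 Mathematics Subject Classification\/}:\ 05E05; 33D52; 68W30
\end{quote}

\section{Introduction}

The Macdonald symmetric functions $P_\lambda=P_\lambda(x;q,t)$, where $\lambda$
runs over the partitions of $n$, form a basis of the space $\Lambda^n$ of symmetric
functions of degree $n$ in infinitely many variables \cite{Ma1995}.
Most computations with them require a change of coordinates between this basis
and a classical one. For orthogonal polynomials in one variable, such changes of
basis can be carried out in quasi-linear time \cite{DHR1997,BSS2010}.
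In this paper we solve the corresponding problem for $\Lambda^n$,
whose dimension is the partition number $p(n)$.

\par\medskip
We follow the notation of \cite{Ma1995}. In particular,
$m_\lambda$, $e_\lambda$, $h_\lambda$, $p_\lambda$ and $s_\lambda$ denote the
monomial, elementary, complete, power sum and Schur functions.
Coefficients are taken in a commutative ring $R$ with two given elements $q,t$,
and we assume that
\begin{equation}\label{eq:units}
n!\quad\mbox{and}\quad 1-q^at^b\quad(0\le a,b\le n;\ (a,b)\ne(0,0))
\quad\mbox{are units of $R$}.
\end{equation}
Then the $P_\lambda$ with $|\lambda|\le n$ are defined over $R$.
Examples are $R=\mathbb{Q}(q,t)$, and $R=\mathbb{R}$ with $|q|,|t|<1$.
The Hall--Littlewood case $q=0$ and the $q$-Whittaker case $t=0$ are allowed.
By an {\em operation\/} we mean an addition, a subtraction, a multiplication, or a
division by a unit in $R$.

\begin{theorem}\label{thm:main}
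Let $(U_\lambda)$ be one of the bases $(m_\lambda)$, $(e_\lambda)$, $(h_\lambda)$,
$(p_\lambda)$, $(s_\lambda)$. If
\begin{equation}
\sum_{|\lambda|=n}\alpha_\lambda U_\lambda=\sum_{|\lambda|=n}\beta_\lambda P_\lambda(x;q,t),
\end{equation}
then each of the vectors $(\alpha_\lambda)$, $(\beta_\lambda)$ can be computed
from the other in $O(n^{5/2}p(n))$ operations.
This count includes the computation of all constants from $q$ and $t$.
\end{theorem}

Since $\log p(n)\sim\pi\sqrt{2n/3}$, the bound is $O(N\log^5N)$ in terms of
the dimension $N=p(n)$.

The usual approach to this problem goes through the transition matrix.
Lapointe, Lascoux and Morse \cite{LLM1998} express each $P_\lambda$ in the Schur
and monomial bases by a determinant whose order can be as large as $p(n)$.
In the Jack case, the conversion algorithm of Dumitriu, Edelman and Shuman
\cite{DES2007} computes the triangular transition matrix and inverts it.
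Such methods give the bound $O(p(n)^2)$ for one conversion, after the matrix has
been found. We know of no earlier bound of the form $p(n)^{1+o(1)}$ for the basis
$P_\lambda(x;q,t)$.
A related result is the algorithm of Chan, Drensky, Edelman, Kan and Koev
\cite{CDEKK2019}, which evaluates all Schur functions up to a given degree at one
point, at a cost linear in their number.
It uses a factorization of the Pieri rule that is special to Schur functions.

\par\medskip
We deduce Theorem \ref{thm:main} from an estimate for the Bernstein operators
\begin{equation}\label{eq:defB}
B_r=\sum_{i\ge0}(-1)^i\,h_{r+i}\,e_i^{\perp}\qquad(r=1,2,\ldots),
\end{equation}
where $\perp$ denotes the adjoint of multiplication for the Hall scalar product.
These operators add a row to a Schur function (\cite{Ma1995}, I.5, Example 29):
\begin{equation}\label{eq:Bs}
B_r\,s_\mu=s_{(r,\mu_1,\mu_2,\ldots)}\qquad(r\ge\mu_1).
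\end{equation}
We set
\begin{equation}
\cY_{d,r}=\{\lambda\ |\ |\lambda|\le d,\ \lambda_1\le r\},\qquad
N(d,r)=\#\cY_{d,r},
\end{equation}
and denote by $V_{d,r}$ the span of the $m_\lambda$ with $|\lambda|=d$ and
$\lambda_1\le r$. By triangularity in the dominance order, the $s_\lambda$ with
these indices form a basis of $V_{d,r}$, and so do the $P_\lambda$.
By \eqref{eq:Bs}, $B_r$ maps $V_{d-r,r}$ into $V_{d,r}$.

\begin{theorem}\label{thm:B}
After a precomputation of $O(n^{3/2}N(n,n))$ operations, each of the maps
\begin{equation}
B_r:\ V_{d-r,r}\longrightarrow V_{d,r}\qquad(1\le r\le d\le n)
\end{equation}
can be applied to a vector, in the coordinates of the Macdonald basis,
in $O(n\,N(d,r))$ operations.
\end{theorem}

The operators $h_{r+i}$ and $e_i^\perp$ are far from sparse in the Macdonald basis.
We use recurrence formulas of Wronski type, as in Noumi--Sano \cite{NS2021},
to reduce both families to the one-row Hall--Littlewood functions.
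The latter act by a sum over chains of partitions in which each weight depends
on at most two consecutive steps. One application of $B_r$ then amounts to
one downward and one upward pass through $\cY_{d,r}$.

\par\medskip
We give two applications. The first concerns products.

\begin{theorem}\label{thm:product}
Let $f\in\Lambda^a$ and $g\in\Lambda^b$ be given in the Macdonald basis, with $a+b=n$.
Then the expansion of $fg$ in the Macdonald basis can be computed in
$O(n^{5/2}p(n))$ operations. In particular this applies to the set of all
structure constants occurring in a product $P_\mu P_\nu$.
\end{theorem}

The second concerns polynomials in the indeterminates $q,t$, and counts bit
operations on a random access machine.

\begin{theorem}\label{thm:Kostka}
$(1)$\ \ Any row or column of the matrix
$(K_{\lambda\mu}(q,t))_{|\lambda|=|\mu|=n}$ of Kostka polynomials can be computed
in $p(n)\,n^{O(1)}$ bit operations, and hence the whole matrix in $p(n)^2\,n^{O(1)}$.
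\newline
$(2)$\ \ The Schur expansion of $\nabla e_n$, the bigraded Frobenius characteristic
of the diagonal harmonics, can be computed in $p(n)\,n^{O(1)}$ bit operations.
\end{theorem}

In each case the number of polynomials in the output is already $p(n)$ or $p(n)^2$,
so the bounds are optimal up to the factor $n^{O(1)}$.

The formula in terms of chains is proved in Section 2, and Theorem \ref{thm:B}
in Section 3. Theorem \ref{thm:main} is deduced in Section 4, and the two
applications in Section 5.

\begin{quote}
{\bf Notes:}\ \ All estimates are for exact arithmetic; we make no claim about
rounding errors, or about the optimality of the exponent $5/2$.
Our algorithms do not branch on elements of $R$, and they divide only by products
of factors of the units \eqref{eq:units}. It is therefore enough to prove their
correctness over $\mathbb{Q}(q,t)$, which we do below.
\end{quote}

\section{Pieri formula in terms of chains}

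Let $\epsilon_j$ be the $j$th unit vector. We call a row $j$ of a partition $\nu$
{\em addable\/} if $\nu+\epsilon_j$ is a partition, and {\em removable\/} if
$\nu-\epsilon_j$ is a partition. For a cell $c$ of $\nu$ with arm length $a$ and
leg length $l$, put
\begin{equation}\label{eq:b}
b_\nu(c)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad b_\nu=\prod_{c\in\nu}b_\nu(c).
\end{equation}
The functions $Q_\nu=b_\nu P_\nu$ form the basis dual to $(P_\nu)$ for the
Macdonald scalar product. The Pieri rule for one cell reads
(\cite{Ma1995}, VI.6, where the coefficient is called $\psi'$)
\begin{equation}\label{eq:psi}
e_1P_\mu=\sum_{\nu=\mu+\epsilon_j}\psi_{\nu/\mu}P_\nu,\qquad
\psi_{\nu/\mu}=\prod_{c}\frac{b_\nu(c)}{b_\mu(c)},
\end{equation}
where $c$ runs over the cells of $\mu$ in the column of the new cell.
For a removable row $j$ and an addable row $k$ of $\nu$, we define
\begin{equation}\label{eq:gamma}
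\gamma_\nu(j,k)=\frac{1-t}{1-q^{\nu_k-\nu_j}\,t^{\,j-k+1}}.
\end{equation}
If $k\le j$, both exponents are nonnegative and that of $t$ is positive.
If $k>j$, we have
\begin{equation}
\gamma_\nu(j,k)=-\frac{(1-t)\,q^at^b}{1-q^at^b},\qquad
a=\nu_j-\nu_k\ge1,\quad b=k-j-1\ge0.
\end{equation}
Thus for $|\nu|\le n$ the constants \eqref{eq:b}--\eqref{eq:gamma} require only
divisions permitted by \eqref{eq:units}.

The one-row Hall--Littlewood functions $\theta_r$ are defined by
\begin{equation}
\Theta(u)=\sum_{r\ge0}\theta_r u^r=\frac{E(tu)}{E(u)},\qquad
E(u)=\prod_{i}(1-ux_i).
\end{equation}

\begin{proposition}\label{prop:chain}
For each partition $\mu$ and each $r\ge1$, one has
\begin{equation}\label{eq:chain}
\theta_rP_\mu=(1-t)\sum_{j_1,\ldots,j_r}\
\prod_{i=1}^{r}\psi_{\nu^{i}/\nu^{i-1}}\
\prod_{i=1}^{r-1}\gamma_{\nu^{i}}(j_i,j_{i+1})\ P_{\nu^{r}},
\end{equation}
where $\nu^{0}=\mu$, $\nu^{i}=\nu^{i-1}+\epsilon_{j_i}$, and the sum is over the
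sequences for which all the $\nu^{i}$ are partitions.
\end{proposition}

This formula is not new in substance. Sums over chains with such denominators are
due to Negu\c{t} (see \cite{Ne2016}, Section 3), and a closely related resolvent
formula for a ratio of generating functions of Macdonald operators is due to
Nazarov and Sklyanin \cite{NaSk2019}. We give a direct proof in the normalization
that we need.

\proof{ of Proposition \ref{prop:chain}}
It suffices to work with $M\ge|\mu|+r$ variables. For a partition $\mu$ with at
most $M$ rows, set $z_i=q^{\mu_i}t^{M-i}$ and
$\wP_\mu=P_\mu/P_\mu(1,t,\ldots,t^{M-1})$.
The Pieri rule for the elementary symmetric functions (\cite{Ma1995}, VI.6) states that
\begin{equation}\label{eq:Pieri}
E(u)\wP_\mu=\sum_{I\subseteq\{1,\ldots,M\}}(-u)^{|I|}A_I(z)\,\wP_{\mu+\epsilon_I},
\qquad
A_I(z)=t^{\binom{|I|}{2}}\prod_{i\in I;\ l\notin I}\frac{tz_i-z_l}{z_i-z_l},
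\end{equation}
where $\epsilon_I=\sum_{i\in I}\epsilon_i$. The coefficient $A_I(z)$ vanishes when
$\mu+\epsilon_I$ is not a partition, and such terms are omitted.
For $j=1,\ldots,M$ we introduce
\begin{equation}
\Phi_{\mu,j}=\sum_{I\ni j}(-u)^{|I|}A_I(z)\,C_{I,j}(z)\,\wP_{\mu+\epsilon_I},
\qquad
C_{I,j}(z)=\prod_{l\in I\setminus\{j\}}\frac{tz_j-z_l}{z_j-z_l}.
\end{equation}
For $j\notin J$ the definitions give
\begin{equation}\label{eq:AC}
A_{J\cup\{j\}}(z)\,C_{J\cup\{j\},j}(z)
=A_{\{j\}}(z)\ t^{\binom{|J|+1}{2}}
\prod_{i\in J;\ l\notin J\cup\{j\}}\frac{tz_i-z_l}{z_i-z_l}.
\end{equation}
In particular $\Phi_{\mu,j}=0$ unless $j$ is addable.
By formula \eqref{eq:pf2} of Lemma \ref{lem:pf} below, we have
\begin{equation}\label{eq:sumPhi}
(1-t)\sum_{j}\Phi_{\mu,j}=\big(E(u)-E(tu)\big)\wP_\mu .
\end{equation}

Now let $j$ be addable, $\nu=\mu+\epsilon_j$, and $z'_i=q^{\nu_i}t^{M-i}$.
Since $\nu_j>\nu_{j+1}$, we have $tz'_k\ne z'_j$ for all $k$.
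For addable $k$, the quotient $(1-t)z'_j/(z'_j-tz'_k)$ equals $\gamma_\nu(j,k)$.
Applying \eqref{eq:Pieri} to $\nu$, and \eqref{eq:pf1} to $z'$ with $v=z'_j$, we obtain
\begin{equation}
E(u)\wP_\nu-\sum_{k}\gamma_\nu(j,k)\,\Phi_{\nu,k}
=\sum_{J}(-u)^{|J|}A_J(z')\prod_{l\in J}\frac{t(z'_l-z'_j)}{tz'_l-z'_j}\
\wP_{\nu+\epsilon_J},
\end{equation}
where $k$ runs over the addable rows of $\nu$.
On the right, the terms with $j\in J$ vanish. For $j\notin J$, the product over $l$
cancels the factors of $A_J(z')$ containing $z'_j$ and leaves $t^{|J|}$.
Comparison with \eqref{eq:AC} therefore yields
\begin{equation}\label{eq:recPhi}
\Phi_{\mu,j}=-u\,A_{\{j\}}(z)\Big(E(u)\wP_\nu-\sum_{k}\gamma_\nu(j,k)\,\Phi_{\nu,k}\Big).
\end{equation}
In terms of the power series $Y_{\mu,j}=-\Phi_{\mu,j}/E(u)$, formulas
\eqref{eq:sumPhi} and \eqref{eq:recPhi} become
\begin{equation}
(\Theta(u)-1)\wP_\mu=(1-t)\sum_jY_{\mu,j},\qquad
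Y_{\mu,j}=u\,A_{\{j\}}(z)\Big(\wP_\nu+\sum_k\gamma_\nu(j,k)\,Y_{\nu,k}\Big).
\end{equation}
We iterate the second relation and take the coefficient of $u^r$ in the first.
By \eqref{eq:psi} and \eqref{eq:Pieri},
\begin{equation}
A_{\{j\}}(z)=\psi_{\nu/\mu}\,\frac{P_\nu(1,t,\ldots,t^{M-1})}{P_\mu(1,t,\ldots,t^{M-1})}.
\end{equation}
The quotients telescope along each chain, and \eqref{eq:chain} follows.
\qed

\begin{lemma}\label{lem:pf}
For a finite set $J$, the following identities of rational functions hold$:$
\begin{align}
1-\sum_{k\in J}\frac{(1-t)v}{v-tz_k}\,C_{J,k}(z)&=\prod_{l\in J}\frac{t(z_l-v)}{tz_l-v},
\label{eq:pf1}\\
(1-t)\sum_{k\in J}C_{J,k}(z)&=1-t^{|J|}.\label{eq:pf2}
\end{align}
\end{lemma}

\proof{}
As functions of $v$, both sides of \eqref{eq:pf1} are bounded at infinity and have
only simple poles, at $v=tz_k$, with the same residues $-(1-t)tz_kC_{J,k}(z)$.
Both equal $1$ at $v=0$, so they coincide. Letting $v\to\infty$ gives \eqref{eq:pf2}.
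\qed

\section{Bernstein operators in the Macdonald basis}

In this section we prove Theorem \ref{thm:B}. Let $\theta_i^*$ be the adjoint of
multiplication by $\theta_i$ for the Macdonald scalar product.
We begin with the two recurrence formulas that connect $\theta_i$ with the factors of $B_r$.

\begin{lemma}\label{lem:W}
For $s=1,2,\ldots$, one has
\begin{align}
(1-t^s)\,h_s&=\sum_{i=1}^{s}t^{s-i}\,\theta_i\,h_{s-i},\label{eq:W1}\\
(q^s-1)\,(-1)^se_s^\perp&=\sum_{i=1}^{s}(-1)^{s-i}\,\theta_i^*\,e_{s-i}^\perp .\label{eq:W2}
\end{align}
\end{lemma}

\proof{}
The series $H(u)=\sum_sh_su^s=1/E(u)$ satisfies $H(u)=\Theta(u)H(tu)$, which is
\eqref{eq:W1}. Write $\partial_i=\partial/\partial p_i$. Since
$p_i^\perp=i\partial_i$ and $p_i^*=i\frac{1-q^i}{1-t^i}\partial_i$, we have
\begin{equation}
E^\perp(u)=\exp\Big(-\sum_{i\ge1}u^i\partial_i\Big),\qquad
\Theta^*(u)=\exp\Big(\sum_{i\ge1}(1-q^i)u^i\partial_i\Big).
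\end{equation}
Hence $\Theta^*(u)E^\perp(u)=E^\perp(qu)$, which is \eqref{eq:W2}.
\qed

\begin{remark}\rm
Let $G(u)=\prod_i(tux_i;q)_\infty/(ux_i;q)_\infty$. Then $E^\perp(u)$ is the Macdonald
adjoint of $1/G(u)$, and \eqref{eq:W2} is an adjoint form of the Wronski relation
$E(u)G(u)=E(tu)G(qu)$ of \cite{NS2021}, Section 5.
Formula \eqref{eq:W1} is the case $q=t$ of that relation.
\end{remark}

\proof{ of Theorem \ref{thm:B}}
A partition of size at most $n$ with $c$ removable rows has $c$ distinct parts
and $c+1$ addable rows. Therefore
\begin{equation}\label{eq:corners}
c(c+1)\le 2n .
\end{equation}
We precompute $b_\nu$, $\psi_{\nu/\mu}$ and $\gamma_\nu(j,k)$ for all $|\nu|\le n$.
With a table of the monomials $q^at^b$ $(a,b\le n)$, the first two cost $O(n)$
operations each and the last costs $O(1)$. By \eqref{eq:corners}, the total is
$O(n^{3/2}N(n,n))$.

Let $f=\sum_\nu f_\nu P_\nu\in V_{d-r,r}$, and put $v_s=(-1)^se_s^\perp f$, so that
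\begin{equation}\label{eq:Bv}
B_rf=\sum_{s=0}^{d-r}h_{r+s}\,v_s .
\end{equation}

\par\smallskip\noindent{\em Downward pass.}\ \
For $|\nu|=d-r-s$, let $v(\nu)$ be the coefficient of $Q_\nu$ in $v_s$.
Then $v(\nu)=f_\nu/b_\nu$ for $s=0$.
The coefficient of $Q_\mu$ in $\theta_i^*Q_\lambda$ equals the coefficient of
$P_\lambda$ in $\theta_iP_\mu$. It is given by \eqref{eq:chain}, and vanishes unless
$\mu\subseteq\lambda$. By \eqref{eq:W2}, it follows that $v(\nu)$ is supported on
$\cY_{d-r,r}$.

We run through the $\mu\in\cY_{d-r,r}$ with $|\mu|<d-r$ in order of decreasing size,
and compute
\begin{align}
\eta(\mu,j)&=\psi_{\nu/\mu}\Big(v(\nu)+\sum_k\gamma_\nu(j,k)\,\eta(\nu,k)\Big)
\qquad(\nu=\mu+\epsilon_j),\label{eq:down1}\\
v(\mu)&=\frac{1-t}{q^{\,d-r-|\mu|}-1}\sum_j\eta(\mu,j).\label{eq:down2}
\end{align}
Here $\eta(\mu,j)$ is understood to be $0$ if $\mu+\epsilon_j\notin\cY_{d-r,r}$.
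To justify \eqref{eq:down2}, we iterate \eqref{eq:down1}. This expresses
$(1-t)\sum_j\eta(\mu,j)$ as the sum, over all chains of positive length starting
at $\mu$, of the weight in \eqref{eq:chain} times the value of $v$ at the end of
the chain. For $|\mu|=d-r-s$, this sum is the coefficient of $Q_\mu$ in
$\sum_{i=1}^s\theta_i^*v_{s-i}$. Hence \eqref{eq:down2} follows from \eqref{eq:W2}.

\par\smallskip\noindent{\em Upward pass.}\ \
Put $a_s=v_{s-r}$ for $r\le s\le d$, and $a_s=0$ for $0\le s<r$.
Define symmetric functions $y_s$ and $w_s$ of degree $d-s$, by descending induction
on $s$, through
\begin{equation}\label{eq:wy}
y_s=\sum_{i=1}^{d-s}\theta_i\,w_{s+i}\quad(0\le s\le d),\qquad
w_s=\frac{a_s+t^sy_s}{1-t^s}\quad(1\le s\le d).
\end{equation}
By \eqref{eq:W1} we have
\begin{equation}
\sum_{s=1}^{d}(1-t^s)h_sw_s
=\sum_{s=1}^{d}\sum_{i=1}^{s}t^{s-i}h_{s-i}\,\theta_iw_s
=\sum_{s=0}^{d}t^sh_sy_s .
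\end{equation}
Substituting $(1-t^s)w_s=a_s+t^sy_s$ and using \eqref{eq:Bv}, we find
\begin{equation}\label{eq:y0}
y_0=\sum_{s=1}^{d}h_sa_s=B_rf .
\end{equation}

For $|\nu|=d-s$, let $a(\nu)$, $y(\nu)$, $w(\nu)$ be the coefficients of $P_\nu$ in
$a_s$, $y_s$, $w_s$. Thus $a(\nu)=b_\nu v(\nu)$ for $|\nu|\le d-r$, and $a(\nu)=0$
otherwise. We compute, in order of increasing size of $\nu$,
\begin{align}
y(\nu)&=(1-t)\sum_j\xi(\nu-\epsilon_j,j),\label{eq:up1}\\
w(\nu)&=\frac{a(\nu)+t^{d-|\nu|}\,y(\nu)}{1-t^{d-|\nu|}},\label{eq:up2}\\
\xi(\nu,k)&=\psi_{(\nu+\epsilon_k)/\nu}
\Big(w(\nu)+\sum_j\gamma_\nu(j,k)\,\xi(\nu-\epsilon_j,j)\Big),\label{eq:up3}
\end{align}
where $j$ runs over the removable rows, $k$ is addable, and the last two formulas
are used only for $|\nu|<d$. Iterating \eqref{eq:up3} writes the right-hand side of
\eqref{eq:up1} as a sum over the chains ending at $\nu$. By \eqref{eq:chain}, this sum is
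the coefficient of $P_\nu$ in $\sum_i\theta_iw_{s+i}$, in agreement with \eqref{eq:wy}.

The intermediate functions $w_s$ and $y_s$ need not lie in $V_{d-s,r}$.
However, $y(\nu)$ depends only on data attached to subdiagrams of $\nu$, and
$\cY_{d,r}$ is closed under taking subdiagrams. So the recursion can be
restricted to $\cY_{d,r}$. Since $B_rf\in V_{d,r}$, formula \eqref{eq:y0} shows that
the restricted recursion still produces every coefficient of $B_rf$.

In both passes, the work attached to a partition $\nu$ is $O(1)$, plus $O(1)$ for each
pair of a removable and an addable row. By \eqref{eq:corners}, the total is
$O(n\,N(d,r))$.
\qed

For example, take $f=1$ and $d=r=2$. The upward pass gives
$w(\emptyset)=1/(1-t^2)$ and $w((1))=t/(1-t^2)$, and then
\begin{equation}
y((2))=1,\qquad
y((1,1))=(1-t)\,\frac{(1+t)(1-q)}{1-qt}\cdot\frac{1}{1-t^2}
\Big(t-\frac{q(1-t)}{1-q}\Big)=\frac{t-q}{1-qt}.
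\end{equation}
This is the expansion $s_{(2)}=P_{(2)}+\frac{t-q}{1-qt}P_{(1,1)}$.

\section{Changes of basis}

We now prove Theorem \ref{thm:main}. All the conversions are recursive, and their
costs are bounded by the following lemma.

\begin{lemma}\label{lem:T}
Suppose that $T(0,r)=T(d,0)=0$, that $T(d,r)=T(d,d)$ for $r>d$, and that
\begin{equation}\label{eq:T}
T(d,r)\le T(d,r-1)+T(d-r,r)+Cn\,N(d,r)\qquad(1\le r\le d\le n)
\end{equation}
with an absolute constant $C$. Then $T(n,n)=O(n^{5/2}p(n))$.
\end{lemma}

\proof{}
Separating the partitions with $\lambda_1=r$, we get
\begin{equation}
N(d,r)=N(d,r-1)+N(d-r,r)\qquad(1\le r\le d).
\end{equation}
Induction on $d+r$ now shows that $T(d,r)\le Cn(d+r)N(d,r)$.
Finally, the Hardy--Ramanujan estimate $p(d)\asymp d^{-1}e^{\pi\sqrt{2d/3}}$ gives
$N(n,n)=\sum_{d\le n}p(d)=O(\sqrt{n}\,p(n))$.
\qed

\proof{ of Theorem \ref{thm:main}}
We connect the Schur basis with each of the other bases, in both directions.

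\par\smallskip\noindent{\em The Macdonald basis.}\ \
Let $1\le r\le d$. By \eqref{eq:Bs}, each $f=\sum_\lambda\alpha_\lambda s_\lambda\in V_{d,r}$
decomposes as
\begin{equation}\label{eq:dec}
f=f_0+B_rf_1,\qquad
f_0=\sum_{\lambda_1<r}\alpha_\lambda s_\lambda\in V_{d,r-1},\qquad
f_1=\sum_{\mu}\alpha_{(r,\mu)}s_\mu\in V_{d-r,r}.
\end{equation}
To pass from the Schur basis to the Macdonald basis, we convert $f_0$ and $f_1$
recursively, apply $B_r$ by Theorem \ref{thm:B}, and add.

For the converse, recall that $h_r^\perp f$ is the coefficient of $z^r$ in
$f(z,x_1,x_2,\ldots)$. For $U=P$, $s$ or $m$ and $\lambda_1\le r$, we have
\begin{equation}\label{eq:peel}
h_r^\perp U_\lambda=
\begin{cases}
U_{(\lambda_2,\lambda_3,\ldots)}&(\lambda_1=r),\\
0&(\lambda_1<r).
\end{cases}
\end{equation}
For $U=m$ this is clear. For $U=P$ or $s$, the branching rule expresses the left-hand
side as a sum over horizontal strips $\lambda/\mu$ of size $r$.
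There is no such strip if $\lambda_1<r$, and exactly one if $\lambda_1=r$.
Its coefficient is $1$, as we see from the leading monomials.

It follows that $f_1=h_r^\perp f$ in \eqref{eq:dec}, and that the Macdonald coordinates
of $f_1$ are among those of $f$. We compute $f_0=f-B_rf_1$ by Theorem \ref{thm:B},
and convert $f_0$ and $f_1$ recursively. Their Schur coordinates together are those of $f$.

In both directions the cost satisfies \eqref{eq:T}. The precomputation of Theorem
\ref{thm:B} is made once, and costs $O(n^2p(n))$.

\par\smallskip\noindent{\em The monomial basis.}\ \
By \eqref{eq:peel}, the same two recursions apply, provided that $B_r$ can be applied in
monomial coordinates in $O(n\,N(d,r))$ operations. Write $[\mu]g$ for the coefficient of
$m_\mu$ in $g$. The functions $v_s=(-1)^se_s^\perp f$ satisfy
$\sum_{i=0}^sh_i^\perp v_{s-i}=0$ for $s\ge1$, that is,
\begin{equation}
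[\mu]v_s=-\sum_{i=1}^{s}\,[\mu\cup(i)]\,v_{s-i}.
\end{equation}
They are supported on $\cY_{d-r,r}$, and each coefficient costs $O(n)$ operations.
For the upward pass we replace \eqref{eq:wy} by
\begin{equation}
y_s=\sum_{i=1}^{d-s}p_i\,w_{s+i},\qquad w_s=\frac{a_s+y_s}{s}.
\end{equation}
Newton's formula $sh_s=\sum_{i=1}^sp_ih_{s-i}$ gives $y_0=B_rf$, by the computation
that led to \eqref{eq:y0}. Moreover,
\begin{equation}
[\lambda]y_s=\sum_{j}\sum_{i=1}^{\lambda_j}\,[(\lambda-i\epsilon_j)^+]\,w_{s+i},
\end{equation}
where $+$ denotes the decreasing rearrangement. This sum has $|\lambda|\le n$ terms.
For $\lambda\in\cY_{d,r}$ it involves only partitions in $\cY_{d,r}$, as required.

\par\smallskip\noindent{\em The complete and elementary bases.}\ \
Once their constants are computed, the algorithms above are linear straight-line
programs. We use the transposition principle (\cite{BCS1997}, Chapter 13):
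a linear program of length $L$ for an $N\times N$ matrix yields one of length
$O(L+N)$, with the same constants, for the transposed matrix.
The bases $(h_\lambda)$ and $(m_\lambda)$ are dual for the Hall scalar product, and
$(s_\lambda)$ is self-dual. So the two conversions between $h$ and $s$ are the
transposes of those between $m$ and $s$. The case of $(e_\lambda)$ follows by the
involution $\omega$, which sends $h_\lambda$ to $e_\lambda$ and $s_\lambda$ to $s_{\lambda'}$.

\par\smallskip\noindent{\em The power sum basis.}\ \
It remains to connect $(p_\lambda)$ with $(h_\lambda)$.
Let $W_{d,r}$ be the part of degree $d$ of $R[h_1,\ldots,h_r]=R[p_1,\ldots,p_r]$.
An element of $W_{d,r}$ given in power sums splits as $f_0+p_rf_1$, with
$f_0\in W_{d,r-1}$ and $f_1\in W_{d-r,r}$. We convert $f_0$ and $f_1$ recursively,
and then compute $F_j=p_jf_1$ in the basis $(h_\lambda)$ from
\begin{equation}
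F_j=j\,h_jf_1-\sum_{i=1}^{j-1}h_iF_{j-i}\qquad(j=1,\ldots,r).
\end{equation}
The coefficients of $F_1,\ldots,F_r$ are indexed by distinct elements of $\cY_{d,r}$,
and each costs $O(n)$ operations. Hence \eqref{eq:T} holds.
In the other direction we split the input as $f_0+h_rf_1$, and compute
$G_j=h_jf_1$ in power sums from $G_0=f_1$ and $jG_j=\sum_{i=1}^jp_iG_{j-i}$.
The cost satisfies the same estimate.
\qed

\section{Products and Kostka polynomials}

\proof{ of Theorem \ref{thm:product}}
By Theorem \ref{thm:main}, it is enough to multiply in the power sum basis.
As the degrees are known, we may set $p_1=1$. Then $f$, $g$ and $fg$ are polynomials
in $p_2,\ldots,p_n$ with exponents in
\begin{equation}
L=\{(k_2,\ldots,k_n)\in\mathbb{N}^{n-1}\ |\ 2k_2+\cdots+nk_n\le n\},\qquad \#L=p(n).
\end{equation}
We evaluate $f$ and $g$ at the points of $L$, multiply the values, and interpolate.
For this we use the known method of Newton interpolation on a downward closed set
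(see \cite{HS2013}), which we recall.

First we pass, one variable at a time, from monomials to the products
$\prod_i(p_i)_{k_i}$ of falling factorials $(y)_k=y(y-1)\cdots(y-k+1)$.
The exponents stay in $L$, since $L$ is downward closed.
The value of $\sum_kc_k\prod_i(p_i)_{k_i}$ at $l\in L$ is
$\sum_{k\le l}c_k\prod_i(l_i)_{k_i}$. The box $\{k\le l\}$ lies in $L$, so this
summation can also be done one variable at a time within $L$.

Each step for the variable $p_i$ applies a triangular matrix of order at most
$n/i+1$ along each line of $L$ parallel to the $i$th axis. Its diagonal entries are $1$
or $k!$ with $k\le n$. Thus the step and its inverse cost $O(p(n)\,n/i)$ operations.
The total over $i$ is $O(p(n)\,n\log n)$.
\qed

\proof{ of Theorem \ref{thm:Kostka}}
Let $\phi$ be the algebra automorphism defined by $\phi(p_i)=p_i/(1-t^i)$, and put
$c_\mu=\prod_{c\in\mu}(1-q^{a(c)}t^{l(c)+1})$. The Kostka polynomials are defined by
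(\cite{Ma1995}, VI.8)
\begin{equation}\label{eq:K}
\phi(c_\mu P_\mu)=\sum_\lambda K_{\lambda\mu}(q,t)\,s_\lambda .
\end{equation}
Since $\phi$ is diagonal in power sums, two conversions and two diagonal scalings
apply the matrix $(K_{\lambda\mu})$ to any vector, in $O(n^{5/2}p(n))$ operations in $R$.
The transposition principle gives the same bound for the transposed matrix.
Applying these programs to a unit vector, we obtain a column or a row.

It remains to choose $R$. Put $D=\binom n2$ and $\nn(\mu)=\sum_i(i-1)\mu_i\le D$.
By Haiman's theorem \cite{Ha2001}, $K_{\lambda\mu}(q,t)\in\mathbb{N}[q,t]$.
By \cite{Ma1995}, VI.8, the value $K_{\lambda\mu}(1,1)$ is the number of standard
tableaux of shape $\lambda$, and
\begin{equation}
K_{\lambda\mu}(q,t)=q^{\nn(\mu')}t^{\nn(\mu)}K_{\lambda'\mu}(q^{-1},t^{-1}).
\end{equation}
Hence the coefficients are at most $n!$, and the degree in each variable is at most $D$.
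We choose a prime $\ell$ with $n<\ell\le2n$, and set
\begin{equation}\label{eq:ring}
Z=\ell^{\,n},\qquad R=\mathbb{Z}/Z^{(D+1)^2}\mathbb{Z},\qquad q=Z,\qquad t=Z^{D+1}.
\end{equation}
Condition \eqref{eq:units} holds, because $n!$ is prime to $\ell$ and
$1-q^at^b\equiv1\pmod\ell$. Consider a polynomial of degree at most $D$ in each
variable, with coefficients in $\{0,\ldots,Z-1\}$. These coefficients are the digits,
in base $Z$, of its value in $R$. As $Z>n!$, we recover $K_{\lambda\mu}(q,t)$ from its value.
The elements of $R$ have $O(n^5\log n)$ bits. Each operation in $R$, together with
the handling of the partitions that index its operands, therefore takes $n^{O(1)}$
bit operations. This proves (1).

For (2), we take the parameters of $\nabla$ to be $(q,t^{-1})$. By definition,
$\nabla$ then has the eigenfunctions $\phi(P_\mu(x;q,t))$, with eigenvalues
$q^{\nn(\mu')}t^{-\nn(\mu)}$. Hence
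\begin{equation}
t^D\,\nabla e_n=\phi\,\Gamma\,\phi^{-1}e_n,\qquad
\Gamma P_\mu=q^{\nn(\mu')}\,t^{D-\nn(\mu)}P_\mu .
\end{equation}
The Schur expansion of the right-hand side is obtained over the ring \eqref{eq:ring}
by four conversions and three diagonal scalings.
By \cite{Ha2002}, $\nabla e_n$ is the Frobenius characteristic of the diagonal harmonics.
This is a module of dimension $(n+1)^{n-1}<Z$, with both degrees between $0$ and $D$.
So the Schur coefficients of $t^D\nabla e_n$ are again polynomials of the kind
considered above, and we recover them from their values in $R$.
\qed

\begin{remark}\rm
Let $\rho:\Lambda\to R$ be a homomorphism, given by the values $\rho(p_i)$.
Transposing the conversion from $(P_\lambda)$ to $(p_\lambda)$, we obtain all the values
$\rho(P_\lambda)$ with $|\lambda|=n$ in $O(n^{5/2}p(n))$ operations.
Also, take $R=\mathbb{Q}$, $q=0$ and $t=1/\ell$ with $\ell$ a prime.
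Then Theorem \ref{thm:product} gives the same bound for multiplication in the Hall algebra
of finite abelian $\ell$-groups, whose natural basis corresponds to the functions
$t^{\nn(\lambda)}P_\lambda(x;0,t)$ (\cite{Ma1995}, III.3).
\end{remark}

\end{document}
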